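# Strong Converse Exponents of Coded Source Compression with a Quantum Helper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsieh and Watanabe determined the rate regions of source compression with a quantum helper, with weak converses. We determine how fast coding fails outside these regions. For a classical source whose helper measures a quantum system, we find the exact decay exponent of the probability of correct decoding. For a quantum source that is merged to the receiver with the aid of an entanglement-assisted helper, we find the exact decay exponent of the fidelity. Both exponents are single-letter, hold for every finite-dimensional source, and are positive precisely outside the rate region. Both also give upper bounds at every block length, with no prefactor. When the source is instead sent over a quantum channel, we prove an exponential strong converse, even with unlimited entanglement on both links. None of the proofs needs a dimension bound on the auxiliary quantum system.

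## I. Introduction

A memoryless source $X$ can be compressed without loss at any rate above $H(X)$ [1]. Below this rate, the probability of correct decoding vanishes exponentially in the block length. The smallest decay rate that a code can achieve is the *strong converse exponent*.

Suppose that the decoder also receives a rate-limited message from a helper who observes a correlated source $Y$. Wyner [2] and Ahlswede and Körner [3] showed that the rate region consists of the pairs with $R_1\ge H(X|U)$ and $R_2\ge I(U;Y)$ for some channel $p_{U|Y}$. Ahlswede, Gács and Körner proved the strong converse [4], and Oohama gave an explicit exponential bound [5]. The exact exponent was found by Takeuchi and Watanabe [6].

Hsieh and Watanabe [7] solved three quantum versions of this problem. In the first, the source is a classical-quantum state $\rho_{XB}$, and the helper sends the outcome of a measurement on $B^n$. The region is

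$$\mathcal R_{\rm cq}:\quad R_1\ge H(X|U),\qquad R_2\ge I(U;B)_\sigma , \tag{1}$$

where $U$ is the outcome of a POVM $\{\Lambda_i\}$ and $\sigma=\sum_i|i\rangle\langle i|\otimes\rho_B^{1/2}\Lambda_i\rho_B^{1/2}$.

In the other two, the source $\rho_{AB}$ has a purification $\psi_{ABR}$, and an entanglement-assisted helper sends qubits at rate $R_2$. The sender either uses free classical communication and ebits at net rate $R_1$ (Scenario I), or sends qubits at rate $R_1$ (Scenario II). The regions are

$$\mathcal R_{\rm I}:\quad R_1\ge H(A|C)_\phi,\qquad R_2\ge\tfrac12I(RA;C)_\phi, \tag{2}$$

$$\mathcal R_{\rm II}:\quad R_1\ge \tfrac12I(A;ER)_\phi,\qquad R_2\ge\tfrac12I(RA;C)_\phi, \tag{3}$$

where $\phi$ is obtained from $\psi$ by an isometry $B\to CE$. We take all three regions to be closed. The converses in [7] exclude only vanishing error.

Later work gives strong converses in related settings. Cheng, Datta and Rouzé [8] proved strong converse bounds when the helper's own system is classical. Exponents have been studied when the decoder holds quantum side information in full, for classical sources in [9] and for state merging in [10]. In particular, Berta, Cheng, Rubboli and Tomamichel [10] determined the exact exponent of state merging. To our knowledge, no strong converse was known for (1), (2) or (3) with a general quantum helper.

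The fully quantum case has an additional difficulty. The boundary of (2) is described by the quantum information bottleneck function [11], and its optimum need not be attained by any finite-dimensional $C$ [12], [13]. All estimates therefore have to be uniform in the dimension of $C$.

In this work we prove exponential strong converses for all three regions, and we determine the exact exponents for the first two. Table I summarizes the results.

| Source and helper | Rate region | Exponential strong converse | Exact exponent |
|---|---|---|---|
| Classical, classical | [2], [3] | [5] | [6] |
| Classical, quantum | [7] | Theorem 1 | Theorem 1 |
| Quantum, quantum (I) | [7] | Theorem 2 | Theorem 2 |
| Quantum, quantum (II) | [7] | Theorem 3 | open |

*Table I. Coded source compression outside the rate region.*

Deriving a strong converse from a multiplicative norm follows [14] and [15], which rest on the multiplicativity theorems of Devetak, Junge, King and Ruskai [16] and of King [17]. Theorem 1 uses King's argument. Theorem 2 needs a one-sided variant of the norms in [16], whose multiplicativity we prove with factorization ideas from Pisier's vector-valued $L_p$ spaces [18]. Our codes are variants of measurement compression [19], state merging [20] and channel simulation [21], designed to preserve exponentially small quantities.

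*Notations.* All systems are finite-dimensional, logarithms are to base 2, and $\rho_B$ is invertible without loss of generality. We write $\mathcal D(A)$ for the states on $A$, $\tau$ for a completely mixed state, $\Phi$ for a maximally entangled state, and $|I\rangle=\sum_i|ii\rangle$. A subscript on a vector or a positive operator denotes its unnormalized marginal. Identity operators and identity maps are omitted.

For $a\in[0,1]$, $\|X\|_{[a]}$ is the Schatten norm of index $1/a$, and $\|X\|=\|X\|_{[0]}$. Thus $\|XY\|_{[a+b]}\le\|X\|_{[a]}\|Y\|_{[b]}$, and $[a]$ is dual to $[1-a]$. Powers are taken on the support, except that a factor whose exponent is fixed at $0$ is the identity. The symbols $\lesssim$ and $\gtrsim$ hide factors polynomial in $n$.

Section II collects the tools. Section III treats classical sources, and Section IV treats quantum sources. Section V lists open questions.

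## II. Weighted Schatten Norms and Other Tools

We use the following known results.

- **Interpolation** [22]. Let $f$ be a bounded holomorphic matrix function on $0\le\operatorname{Re}z\le1$, with $\|f(iy)\|_{[a_0]}\le m_0$ and $\|f(1+iy)\|_{[a_1]}\le m_1$ for real $y$. Then $\|f(x)\|_{[(1-x)a_0+xa_1]}\le m_0^{1-x}m_1^x$ for $x\in[0,1]$.
- **Concavity** [23]. If $c,d\in[0,\frac12]$, $a>0$ and $c+d\le a$, then $(\mu,\nu)\mapsto\|\mu^cW\nu^d\|_{[a]}^{1/a}$ is jointly concave on positive operators.
- **Lieb–Thirring inequality** (see [17]). For $Y\ge0$ and $r\ge1$, $\operatorname{Tr}(V^\dagger YV)^r\le\operatorname{Tr}(VV^\dagger)^rY^r$.
- **Ky Fan's lemma** [24]. Consider a convex family of continuous concave functions on a compact convex set. If each function is nonnegative somewhere, then all are nonnegative at a common point.
- **Matrix tail bounds** [25]. Let $X=\sum_i\epsilon_iX_i$ be a $d_1\times d_2$ matrix, with independent uniform signs $\epsilon_i$. If its two *variances* $\mathbb EXX^\dagger$ and $\mathbb EX^\dagger X$ have norm at most $m$, then $\Pr\{\|X\|^2>\ell m\}\le(d_1+d_2)e^{-\ell/2}$. If $0\le X_i\le1$ are independent $d\times d$ matrices with $\sum_i\mathbb EX_i\le1$, then $\Pr\{\|\sum_iX_i\|>\ell\}\le d(e/\ell)^\ell$ for $\ell\ge e$.

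**Lemma 1.** Let $0\le c\le\frac12$.

(a) If $w\in\mathcal D(DC)$ and $\mu\in\mathcal D(CD')$, then $\|\mu^cw_C^{-c}w^c\|_{[c]}\le1$.

(b) If $a\ge c$, every operator $W$ on $DC$ can be written as $W=\sigma^cW'$, with $\sigma\in\mathcal D(C)$ and $\max_{\mu\in\mathcal D(C)}\|\mu^cW'\|_{[a]}\le\|W\|_{[a]}$.

(c) If $\|W\|\le1$ and $\operatorname{Tr}_DWW^\dagger\le k$, then $\|XW\|_{[c]}\le k^c\|X\|_{[c]}$ for every operator $X$ on $C$.

**Proof.** The case $c=0$ is trivial, so let $c>0$.

For (a), the function $\mu^zw_C^{-z}w^z$ is a contraction when $\operatorname{Re}z=0$. When $\operatorname{Re}z=\frac12$, its squared Hilbert–Schmidt norm is $\operatorname{Tr}\mu\,w_C^{-z}w_Cw_C^{-\bar z}\le1$. Interpolation gives the claim.

For (b), write $W=\|W\|_{[a]}w^aU$ with $w$ a state and $U$ unitary. Take $\sigma=w_C$ and $W'=\sigma^{-c}W$, and use (a) with Hölder's inequality.

For (c), polar decomposition reduces the claim to $X=\mu^c$ with $\mu$ a state. Now interpolate $\mu^zW$ as in (a). ∎

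The next lemma replaces the method of types. The use of Schur–Weyl projectors for this purpose follows Hayashi [26].

**Lemma 2.** Let $W$ act on a bipartite system, and let each of $F,F'$ be one of its two factors. Let $c,d\in[0,\frac12]$ and $a\in(0,1]$ satisfy $c+d\le a$. Suppose that

$$\|\mu^cW\nu^d\|_{[a]}\le1\quad\text{for all }\mu\in\mathcal D(F),\ \nu\in\mathcal D(F'). \tag{4}$$

Then there is a polynomial $\kappa=\kappa(n)$ such that $W^{\otimes n}$ is a sum of at most $\kappa$ terms $zU$, where $z>0$ and $U$ is a partial isometry. For each term, with $r=\operatorname{rank}U$, there are integers $h,h'$ such that:

- $(UU^\dagger)_{F^n}$ has rank at most $h$ and norm at most $\kappa r/h$;
- $(U^\dagger U)_{F'^n}$ has rank at most $h'$ and norm at most $\kappa r/h'$;
- $z\,r^ah^{-c}h'^{-d}\le1$.

**Proof.** We first show that (4) passes from $W_1,W_2$ to $W_1\otimes W_2$. Let $\mu\in\mathcal D(F_1F_2)$ and $\nu\in\mathcal D(F_1'F_2')$ have first marginals $\mu_1,\nu_1$. Write $\mu_1^cW_1\nu_1^d=x\,w^aU$ with $x\le1$, $w$ a state and $U$ unitary. Then

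$$\mu^c(W_1\otimes W_2)\nu^d=x\,X\,(w^{a-c-d}\otimes W_2)\,X',$$

where $X=\mu^c\mu_1^{-c}w^c$ and $X'=w^dU\nu_1^{-d}\nu^d$. Lemma 1(a) gives $\|X\|_{[c]}\le1$ and $\|X'\|_{[d]}\le1$. By polar decomposition, we may replace $X,X'$ inside the norm by $\eta^c,\eta'^d$, where $\eta,\eta'\ge0$ have trace at most one.

The resulting norm is unchanged if $\eta$ and $\eta'$ are both conjugated by a unitary diagonal in an eigenbasis of $w$. By concavity, pinching both in this basis does not decrease it. Let $p_i,p_i'$ be the traces of the pinched blocks and $w_i$ the eigenvalues of $w$. By (4) for $W_2$, the $(1/a)$-th power of the norm is at most

$$\sum_iw_i^{(a-c-d)/a}p_i^{c/a}p_i'^{\,d/a}\le1.$$

Hence (4) holds for $W^{\otimes n}$.

Let $\Pi$ and $\Pi'$ be isotypic projectors of the permutation actions on $F^n$ and $F'^n$, of ranks $h$ and $h'$. There are polynomially many such pairs. Group the singular value decomposition of $\Pi W^{\otimes n}\Pi'$ by distinct singular values. The operators commuting with all permutations form an algebra of polynomial dimension. We therefore obtain polynomially many terms $zU$, each commuting with permutations.

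The marginal $(UU^\dagger)_{F^n}$ is supported on $\Pi$, has trace $r$ and commutes with permutations. By Schur's lemma, each of its eigenvalues has multiplicity at least the dimension of the corresponding irreducible representation. That dimension is at least $h/\kappa$. This proves the first property, and the second is symmetric. The third follows from (4) with $\mu=\Pi/h$ and $\nu=\Pi'/h'$. ∎

**Lemma 3.** Let $\mathcal P\subset\mathbb R\times\mathbb R^m$ be closed under rational convex combinations. Suppose that $g(\mathbf u)=\inf_{(p_0,\mathbf p)\in\mathcal P}(p_0+\mathbf u\cdot\mathbf p)$ is finite somewhere in $(0,1)^m$. Then, for every $\mathbf R\in\mathbb R^m$,

$$\inf_{\mathcal P}\Big\{p_0+\sum_i(p_i-R_i)^+\Big\}=\sup_{\mathbf u\in(0,1)^m}\{g(\mathbf u)-\mathbf u\cdot\mathbf R\}.$$

**Proof.** By continuity we may replace $\mathcal P$ by its convex hull. Write $x^+=\max_{0\le u\le1}ux$ and apply the minimax theorem. This gives the formula with the closed cube. The function $g$ is concave and finite at an interior point, so the open cube gives the same supremum. ∎

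The last lemma links the norms to the rate regions. Fix a channel $\mathcal T:S\to A$ and an invertible $\varrho\in\mathcal D(S)$. Let $C$ range either over all quantum systems or over all classical systems. Let $\mathcal R$ be the closure of the set of pairs $(R,R')$ such that $R\ge H(A|C)_{\mathcal T(\xi)}$ and $R'\ge I(S;C)_\xi$ for some extension $\xi_{SC}$ of $\varrho$. Put

$$\Theta(\lambda)=\inf_{\xi:\ \xi_S=\varrho}\{H(A|C)_{\mathcal T(\xi)}+\lambda I(S;C)_\xi\}.$$

**Lemma 4.** (a) If $R'\ge0$ and $(R,R')\notin\mathcal R$, then $R+\lambda R'<\Theta(\lambda)$ for some $\lambda\in(0,1)$.

(b) For each $\lambda\in(0,1)$ there are an operator $\pi>0$ on $S$ and constants $c_\lambda,u_\lambda>0$ with the following property. If $0<u<u_\lambda$ and $s=\lambda u$, then

$$\delta:=\|\pi^{-s/2}\varrho\,\pi^{-s/2}\|_{[1-s]}\le2^{-u\Theta(\lambda)+c_\lambda u^2}. \tag{5}$$

Moreover, let $\xi_{SC}\ge0$ be nonzero, let $\mu=\xi_C/\operatorname{Tr}\xi$, and let $\sigma\in\mathcal D(C)$ have support containing that of $\mu$. Then

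$$\|\mu^{-u/2}\mathcal T(\xi)\mu^{-u/2}\|_{[1-u]}\le2^{c_\lambda u^2}\|(\pi\otimes\sigma)^{-s/2}\xi\,(\pi\otimes\sigma)^{-s/2}\|_{[1-s]}. \tag{6}$$

**Proof.** (a) The region is convex, since a time-sharing flag can be put in $C$. Separate $(R,R')$ strictly from it by a line with nonnegative coefficients. The coefficient of $R$ is nonzero because $(H(A),0)\in\mathcal R$. This gives the inequality for some $\lambda\ge0$. Data processing gives $\Theta(\lambda)=H(A)$ for $\lambda\ge1$, so we may take $\lambda\le1$. Since $\Theta$ is Lipschitz, we may move $\lambda$ into $(0,1)$.

(b) Consider the function

$$\varphi(\omega)=\inf_{\xi_S=\omega}\{H(A|C)_{\mathcal T(\xi)}-\lambda H(S|C)_\xi\}.$$

It is bounded and convex on $\mathcal D(S)$. At the interior point $\varrho$ it has a supporting affine function, which we write as $\omega\mapsto\lambda\operatorname{Tr}\omega\log\pi$. It follows that, for all states $\xi_{SC}$ and $\sigma_C$,

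$$\lambda D(\varrho\|\pi)=-\Theta(\lambda),\qquad H(A|C)_{\mathcal T(\xi)}+\lambda D(\xi\|\pi\otimes\sigma)\ge0 .$$

Let $\widetilde D_\alpha$ be the sandwiched Rényi divergence. Then $\log\delta=s\widetilde D_{1/(1-s)}(\varrho\|\pi)$, and (5) is a Taylor expansion for two fixed matrices.

In (6) we may assume $\operatorname{Tr}\xi=1$. The logarithm of the norm on the right is

$$s\widetilde D_{1/(1-s)}(\xi\|\pi\otimes\sigma)\ge sD(\xi\|\pi\otimes\sigma)\ge-uH(A|C).$$

The logarithm of the left side is $-u\widetilde H_{1/(1-u)}(A|C)$, where $\widetilde H_\alpha(A|C)=-\widetilde D_\alpha(\mathcal T(\xi)\|I\otimes\xi_C)$. By [27, Lemma B.9],

$$\widetilde H_\alpha(A|C)\ge H(A|C)-(\alpha-1)\log^2(1+2|A|)$$

for $1<\alpha<1+1/\log(1+2|A|)$. This bound does not depend on $C$, and (6) follows. ∎

## III. Classical Source Compression with a Quantum Helper

Alice and Bob hold $n$ copies of $\rho_{XB}=\sum_xp(x)|x\rangle\langle x|\otimes\rho_x$. An $(n,R_1,R_2)$ code consists of:

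- Alice's encoder $\mathcal X^n\to\mathcal M$, with $|\mathcal M|\le2^{nR_1}$;
- Bob's POVM $\{\Lambda_\ell\}_{\ell\in\mathcal L}$ on $B^n$, with $|\mathcal L|\le2^{nR_2}$;
- Charlie's decoder $\mathcal M\times\mathcal L\to\mathcal X^n$.

Let $\mathsf P_n(R_1,R_2)$ be the largest probability that Charlie outputs $X^n$. For $u,s\in(0,1)$ and a distribution $q$ on $\mathcal X$, put $O_q=\sum_xq(x)^up(x)\rho_x$. Define

$$P_{\rm cq}(u,s)=\inf_{\omega\in\mathcal D(B),\ \omega>0}\ \max_q\big\|\omega^{-(1-s)/2}\,O_q\,\omega^{-(1-s)/2}\big\|_{[s]},$$

$$E_{\rm cq}(R_1,R_2)=\sup_{u,s\in(0,1)}\{-\log P_{\rm cq}(u,s)-uR_1-sR_2\}.$$

**Theorem 1.** For all $R_1,R_2\ge0$,

$$\mathsf P_n(R_1,R_2)\le2^{-nE_{\rm cq}(R_1,R_2)}\ \text{ for every }n,\qquad\lim_{n\to\infty}-\tfrac1n\log\mathsf P_n(R_1,R_2)=E_{\rm cq}(R_1,R_2).$$

The exponent is positive if and only if $(R_1,R_2)\notin\mathcal R_{\rm cq}$.

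The formula contains no auxiliary variable. When the $\rho_x$ commute the problem is classical, so $E_{\rm cq}$ is then a parametric form of the exponent in [6]. In the proof we write $O(\mathcal S)=\sum_{x^n\in\mathcal S}p(x^n)\rho_{x^n}$ for $\mathcal S\subset\mathcal X^n$, and $\|Z\|_\omega=\|\omega^{(1-s)/2}Z\omega^{(1-s)/2}\|_{[1-s]}$.

### 1) Converse Proof

For positive operators $\eta_x$ and $Y_x$, King's inequality [17] states that

$$\Big\|\sum_x\eta_x\otimes Y_x\Big\|_{[s]}\le\Big\|\sum_x\|Y_x\|_{[s]}\,\eta_x\Big\|_{[s]}. \tag{7}$$

To see this, normalize $\|Y_x\|_{[s]}=1$ and apply Lieb–Thirring to $V=\sum_x|x\rangle\otimes\eta_x^{1/2}$ and $Y=\sum_x|x\rangle\langle x|\otimes Y_x$.

Fix $\omega>0$, and let $m$ be the maximum over $q$ in the definition of $P_{\rm cq}$. Take $\eta_x=p(x)\,\omega^{-(1-s)/2}\rho_x\omega^{-(1-s)/2}$. Then $\|\sum_xy_x\eta_x\|_{[s]}\le m\|y\|_{1/u}$ for nonnegative vectors $y$. Induction with (7) gives

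$$\Big\|\sum_{x^n}y_{x^n}\,\eta_{x_1}\otimes\dots\otimes\eta_{x_n}\Big\|_{[s]}\le m^n\|y\|_{1/u}.$$

Let $\mathcal S_\ell$ be the set of sequences decoded correctly when Bob sends $\ell$. It has at most $|\mathcal M|$ elements. Taking $y$ to be its indicator function, we bound the success probability:

$$\sum_\ell\operatorname{Tr}\Lambda_\ell O(\mathcal S_\ell)\le m^n|\mathcal M|^u\sum_\ell\|\Lambda_\ell\|_{\omega^{\otimes n}}\le m^n|\mathcal M|^u\sum_\ell(\operatorname{Tr}\omega^{\otimes n}\Lambda_\ell)^{1-s}\le m^n|\mathcal M|^u|\mathcal L|^s .$$

The middle step uses Lieb–Thirring and $\Lambda_\ell\le1$. Optimizing over $\omega,u,s$ proves the upper bound.

For positivity, apply Lemma 4 with classical $C$, $S=B$, $\varrho=\rho_B$, and $\mathcal T$ the measurement $\{p(x)\varrho^{-1/2}\rho_x\varrho^{-1/2}\}_x$. Then $\mathcal R=\mathcal R_{\rm cq}$. Define a state $\omega$ by $\omega^{1-s}=\varrho^{1/2}\pi^{-s}\varrho^{1/2}/\delta$. For $Z\ge0$ and $\xi=\varrho^{1/2}Z\varrho^{1/2}$, inequality (6) with trivial $C$ gives

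$$\operatorname{Tr}ZO_q\le\|\mathcal T(\xi)\|_{[1-u]}\le2^{c_\lambda u^2}\delta\,\|Z\|_\omega .$$

By duality and (5), $-\log P_{\rm cq}(u,\lambda u)\ge u\Theta(\lambda)-2c_\lambda u^2$. Lemma 4(a) with small $u$ now shows that $E_{\rm cq}>0$ outside $\mathcal R_{\rm cq}$.

### 2) Direct Coding Theorem

A *scheme* of length $n$ is a finite family of operators $\Lambda_c\ge0$ on $B^n$ and sets $\mathcal S_c\subset\mathcal X^n$, indexed by $c\in\mathcal C$, together with numbers $k,K$ such that

$$\sum_c\Lambda_c\le1,\qquad|\mathcal C|\,\Lambda_c\le K,\qquad|\mathcal S_c|\le k,\qquad f:=\sum_c\operatorname{Tr}\Lambda_cO(\mathcal S_c)>0.$$

Let $\mathcal P$ be the set of points $\frac1n(-\log f,\log k,\log K)$ of all schemes. Tensor products show that it is closed under rational convex combinations. Since $k\ge1$ and $f\le\min\{1,K\}$, the function $g$ of Lemma 3 is nonnegative.

*Bob's coding.* Fix a scheme. Extend it to every large length $n$ by taking a tensor power and padding with boundedly many copies of a scheme of length one. Put $|\mathcal L|=\lfloor2^{nR_2}\rfloor$. Draw $c_\ell\in\mathcal C$ uniformly and independently for $\ell\in\mathcal L$, and let

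$$X_\ell=\frac{|\mathcal C|\,\Lambda_{c_\ell}}{\max\{K,|\mathcal L|\}}.$$

The sum $\sum_\ell\operatorname{Tr}X_\ell O(\mathcal S_{c_\ell})$ is at most $|\mathcal L|$, and its mean is $f\min\{1,|\mathcal L|/K\}\ge2^{-O(n)}$. The inequality $\sum_\ell X_\ell\le n^2$ fails with superexponentially small probability. Some realization therefore satisfies it and attains half the mean. Bob measures $\{X_\ell/n^2\}$, with the remainder added to one element.

*Alice's coding.* Alice bins at random into $|\mathcal M|=\lfloor2^{nR_1}\rfloor$ bins. Charlie picks a uniform element of $\mathcal S_{c_\ell}$ in the announced bin. By Jensen's inequality, a sequence in $\mathcal S_{c_\ell}$ is recovered with probability at least $1/(1+k/|\mathcal M|)$. Fixing the randomness gives

$$\mathsf P_n\gtrsim f\min\{1,2^{nR_1}/k\}\min\{1,2^{nR_2}/K\}.$$

By Lemma 3, it remains to show that $g(u,s)\le-\log P_{\rm cq}(u,s)$.

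*A minimax step.* Let $P^*$ be the supremum of $\sum_it_i^s\operatorname{Tr}Z_iO_{q_i}$ over finite families with $Z_i\ge0$, $t_i\ge0$, $\sum_it_i\le1$ and $\max_\omega\sum_i\|Z_i\|_\omega^{1/(1-s)}\le1$. Taking $\omega=\tau$ shows that $P^*$ is finite. For families with no normalization, consider the functions

$$\omega\mapsto P^*\Big[(1-s)\sum_i\|Z_i\|_\omega^{1/(1-s)}+s\sum_it_i\Big]-\sum_it_i^s\operatorname{Tr}Z_iO_{q_i}.$$

They are concave and form a convex cone. Each has a nonnegative maximum, by homogeneity and the arithmetic-geometric mean inequality. Ky Fan's lemma gives one $\omega$ at which all are nonnegative.

Taking one-element families and optimizing over $t_1$, we get $\operatorname{Tr}ZO_q\le P^*\|Z\|_\omega$ for all $Z\ge0$ and $q$. By concavity, replacing $\omega$ by $(1-\varepsilon)\omega+\varepsilon\tau$ costs at most a factor $1/(1-\varepsilon)$. Duality now gives $P_{\rm cq}\le P^*$.

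*Construction of schemes.* Take a normalized family of value $p>0$, and put $Z=\sum_iZ_i\otimes|i\rangle\langle i|$. By Hölder's inequality, $Z$ satisfies (4) with $F=F'=B$, $c=d=(1-s)/2$ and $a=1-s$.

The pinching inequality gives $Z^{\otimes n}\lesssim\sum_\Pi\Pi Z^{\otimes n}\Pi$. So we need only the terms $zU$ with $\Pi=\Pi'$ in the proof of Lemma 2. For these terms $h=h'$, and $U=\sum_{i^n}U_{i^n}\otimes|i^n\rangle\langle i^n|$ is a projector. Now expand

$$p^n=\sum_{i^n,x^n}t_{i^n}^s\,q_{i^n}(x^n)^u\,p(x^n)\operatorname{Tr}Z_{i^n}\rho_{x^n}.$$

After pinching, one term $zU$ and one joint type of $(i^n,x^n)$ contribute $\gtrsim p^n$. Let $\mathcal C$ be the corresponding type class of $i^n$, and let $\mathcal S_{i^n}$ be the conditional type classes, of common size $k$. On this joint type, $t_{i^n}\le1/|\mathcal C|$ and $q_{i^n}(x^n)\le1/k$.

The operators $\Lambda_{i^n}=hU_{i^n}/(\kappa r)$ form a scheme with $K=|\mathcal C|h/(\kappa r)$. Since $z(r/h)^{1-s}\le1$,

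$$f\gtrsim\frac hr\,\frac{p^n|\mathcal C|^sk^u}{z}\gtrsim p^nk^uK^s .$$

Hence $g(u,s)\le-\log P^*\le-\log P_{\rm cq}(u,s)$, which proves the limit.

Finally, $E_{\rm cq}$ is Lipschitz in the rates. It therefore vanishes on $\mathcal R_{\rm cq}$, by the direct coding theorem of [7]. ∎

## IV. Fully Quantum Source Compression with a Quantum Helper

Let $S$ be a copy of $B$, and write $|\psi_{ABR}\rangle=\Gamma|I\rangle_{SB}$ with $\Gamma:S\to AR$. The map

$$\mathcal N(Z)=\operatorname{Tr}_R\Gamma Z\Gamma^\dagger$$

from $S$ to $A$ has Choi operator $\rho_{AB}$. On $n$ copies we write $\Gamma$ for $\Gamma^{\otimes n}$.

In both scenarios, Bob and Charlie share an arbitrary pure state $\phi_{T_BT_B'}$. Bob applies an isometry $U_B:B^nT_B\to LE$ and sends $L$, where $|L|\le2^{nR_2}$. Charlie then holds $C=LT_B'$, and the global state is

$$|\theta\rangle_{A^nR^nCE}=\Gamma|\vartheta\rangle,\qquad|\vartheta\rangle=U_B\,|I\rangle_{S^nB^n}|\phi\rangle .$$

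### A. Scenario I: Classical Channel from the Source to the Receiver

An $(n,R_1,R_2)$ code consists of Bob's encoding together with:

- a state $\Phi_{T_AT_A'}$ shared by Alice and Charlie;
- Alice's instrument $A^nT_A\to A_1M$, where $M$ is classical and $|T_A|/|A_1|\le2^{nR_1}$;
- Charlie's channel $MT_A'C\to C_1\widehat A^n\widehat C$.

Let $\mathsf F_n(R_1,R_2)$ be the supremum of the fidelity $\mathsf F=\langle\Psi|\rho_{\rm out}|\Psi\rangle$ with the target $\Psi=\Phi_{A_1C_1}\otimes\theta_{\widehat A^nR^n\widehat CE}$. The target is pure, so

$$\mathsf F/2\le1-\tfrac12\|\rho_{\rm out}-\Psi\|_1\le\mathsf F.$$

The trace distance used in [7] therefore has the same exponent.

Our target includes Bob's system $E$. The condition displayed in [7] omits it, but the state merging converse invoked there requires it. Without $E$, Charlie could handle a pure entangled $\rho_{AB}$ at zero cost by preparing $\rho_A^{\otimes n}$, contrary to (2). The protocol of [7] does meet our condition, because state merging preserves the global pure state.

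For $u,s\in(0,1)$ and $t\in[0,1)$, put

$$a=1-\frac{s+t}2,\qquad b=\frac{\max\{u,s\}+t}2,\qquad\gamma=\frac{(u-s)^+}2=a+b-1 .$$

For an auxiliary system $C$ and arbitrary operators $Z$ on $SC$ and $Y$ on $AC$, define

$$\alpha(Z)=\max_{\omega,\omega'\in\mathcal D(S)}\big\|\omega^{(1-s)/2}Z\,\omega'^{(1-t)/2}\big\|_{[a]},\qquad\beta(Y)=\max_{\mu,\nu}\big\|\mu^{|u-s|/2}\,Y\,\nu^{t/2}\big\|_{[b]} .$$

Here $\nu\in\mathcal D(A)$. The state $\mu$ ranges over $\mathcal D(C)$ if $u>s$, and over $\mathcal D(A)$ if $u\le s$. Let

$$P(u,s,t)=\sup_{C,\,Y\ne0,\,Z\ne0}\frac{|\operatorname{Tr}Y^\dagger\mathcal N(Z)|}{\alpha(Z)\beta(Y)},$$

$$E_{\rm I}(R_1,R_2)=\sup_{u,s,t}\{-2\log P(u,s,t)-uR_1-2(s+t)R_2\}.$$

The number $P$ is finite. Indeed, in bases of $S$ and $A$, the blocks of $Z$ and $Y$ satisfy $\|Z_{ij}\|_{[a]}=O(\alpha(Z))$ and $\|Y_{ij}\|_{[1-a]}=O(\beta(Y))$, uniformly in $C$.

**Theorem 2.** For every source $\rho_{AB}$, all $R_1\in\mathbb R$, $R_2\ge0$ and all $n$,

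$$\mathsf F_n(R_1,R_2)\le2^{-nE_{\rm I}(R_1,R_2)} .$$

If $R_2>0$, then

$$\lim_{n\to\infty}-\tfrac1n\log\mathsf F_n(R_1,R_2)=E_{\rm I}(R_1,R_2).$$

The exponent is positive if and only if $(R_1,R_2)\notin\mathcal R_{\rm I}$.

The helper's rate carries two multipliers, $s$ and $t$, because $\theta$ is both the input and the target. In our code Bob superposes two encodings, one for each role.

#### 1) Direct part

A *scheme* of length $n$ now consists of vectors $v\in S^nCE$ and $v'\in S^nC'E$, contractions $N:A^nC\to\mathcal H$ and $N':A^nC'\to\mathcal H$, and positive numbers $k,x,x'$. The systems $C,C',E,\mathcal H$ are arbitrary. With $Q=N^\dagger N$ and $Q'=N'^\dagger N'$, we require

$$v_{S^n}\le1,\quad v'_{S^n}\le1,\quad Q_{A^n}\le x,\quad Q'_{A^n}\le x',\quad Q_C\le k,\quad\operatorname{Tr}Q\le kx. \tag{8}$$

We define

$$f=|\langle N'\Gamma v',N\Gamma v\rangle|,\qquad K=x\|v_{S^nC}\|,\qquad K'=x'\|v'_{S^nC'}\|,$$

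and require $f>0$. Let $\mathcal P$ be the set of points $\frac1n(-2\log f,\log k,\log K,\log K')$. It is closed under rational convex combinations, by tensor products. A scheme of length one is given by $v=v'=|I\rangle_{SE}$ and $N=N'=I_A$.

We have $f^2\le\|Q\|\le|A|^nk$. Since $\mathcal N(I)=\rho_A$, we also have $f^2\le\operatorname{Tr}Q\,\mathcal N^{\otimes n}(v_{S^nC})\le K$, and likewise $f^2\le K'$. Thus $g(\frac13,\frac13,\frac13)$ is finite, and Lemma 3 applies. It suffices to prove the following two statements:

$$\limsup_{n}-\tfrac1n\log\mathsf F_n\le p_0+(p_1-R_1)^++(p_2-2R_2)^++(p_3-2R_2)^+\quad\text{for all }p\in\mathcal P, \tag{9}$$

$$g(u,s,t)\le-2\log P(u,s,t)\quad\text{on }(0,1)^3. \tag{10}$$

For (9), extend a fixed scheme to all large lengths $n$ by tensor powers and padding. Multiplying $N$, $v$ or $v'$ by $\sqrt\varepsilon\le1$ multiplies $f^2$ by $\varepsilon$. It also allows us to multiply $k$, $K$ or $K'$, respectively, by $\varepsilon$. We may therefore assume $k\le2^{nR_1}$ and $K,K'\le2^{2nR_2}$, and we must show that $\mathsf F_n\gtrsim f^2$. All dimensions below are $2^{O(n)}$, and $f\ge2^{-O(n)}$. Put $\ell=n^2$.

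*Bob's coding.* Let $|L_0|=\lfloor2^{nR_2}/3\rfloor$, and choose systems $T,J$ with

$$x\le|L_0||T|/|J|\le2x.$$

Let $G:C\to L_0TJ$ have independent uniform entries $\pm(|L_0||T||J|)^{-1/2}$. Then $\mathbb E\,GXG^\dagger=(\operatorname{Tr}X)\tau$ and $\mathbb E\,G^\dagger XG=\operatorname{Tr}(X\tau)I$. With $\bar J$ a copy of $J$, define

$$\widetilde N=\sqrt{|J|}\sum_j|j\rangle_{\bar J}\otimes NG^\dagger|j\rangle_J\ :\ A^nL_0T\to\mathcal H\bar J .$$

We apply the tail bound to three matrices.

- Regard $Gv$ as a matrix across the cut $S^nT\,|\,L_0JE$. Its variances are, up to transposition, $v_{S^n}\otimes\tau_T$ and $\tau_{L_0J}\otimes v_E$. Their norms are at most $1/|T|$ and $K/(x|L_0||J|)=O(1/|T|)$.
- The variances of $\widetilde N$ are $|J|\,Q_{A^n}\otimes\tau_{L_0T}$ and $NN^\dagger\otimes I$. Both have norm at most $1$.
- Rearrange $\widetilde N$ as a map $L_0T\to A^n\mathcal H\bar J$. Its variances have norms $|J|\operatorname{Tr}Q/(|L_0||T|)\le k$ and $\|Q_C\|\le k$.

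Hence, except with probability $2^{-\Omega(n^2)}$,

$$(Gv)_{S^nT}\le\ell\,I\otimes\tau_T,\qquad\|\widetilde N\|^2\le\ell,\qquad\operatorname{Tr}_{A^n}\widetilde N^\dagger\widetilde N\le\ell k. \tag{11}$$

Construct $T',J',G',\widetilde N'$ independently from $v',N',x'$, with the same $L_0$. The first two bounds in (11) hold for them as well. Put

$$\tilde v=Gv\otimes\Phi_{\bar J'J'},\qquad\tilde v'=G'v'\otimes\Phi_{\bar JJ}.$$

Contracting the two maximally entangled vectors gives

$$\langle\widetilde N'\Gamma\tilde v',\widetilde N\Gamma\tilde v\rangle=\langle N'G'^\dagger G'\Gamma v',\,NG^\dagger G\,\Gamma v\rangle .$$

This random variable is bounded by $2^{O(n)}$, and its mean has modulus $f$. We can therefore fix $G,G'$ so that all five bounds hold and its modulus is at least $f/2$.

Now let $T_B'=T\bar J'\oplus T'\bar J$, $\sigma=\frac12(\tau\oplus\tau)$ and $L=\mathbb C^3\otimes L_0$. By (11), the $S^nT_B'$ marginal of $(2\ell)^{-1/2}(|0\rangle\tilde v+|1\rangle\tilde v')$ is at most $I\otimes\sigma$. Let $v''$ purify the difference, enlarging the system $EJJ'$ if necessary. Then

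$$\vartheta=(2\ell)^{-1/2}\big(|0\rangle\tilde v+|1\rangle\tilde v'\big)+|2\rangle v''$$

has marginal exactly $I\otimes\sigma$ on $S^nT_B'$.

Let Bob and Charlie share a purification $\phi$ of $\sigma$. The vector $|I\rangle|\phi\rangle$ has the same marginal on $S^nT_B'$ as $\vartheta$. Hence an isometry on $B^nT_B$ maps it to $\vartheta$, and this isometry is Bob's encoding.

Define $N_0=\ell^{-1}|1\rangle\langle0|\otimes\widetilde N'^\dagger\widetilde N$ on $A^nLT_B'$. It maps the first summand of $T_B'$ to the second, and is zero on the second. It satisfies

$$\|N_0\|\le1,\qquad\operatorname{Tr}_{A^n}N_0^\dagger N_0\le k,\qquad|\langle\theta|N_0|\theta\rangle|\ge f/(4\ell^2).$$

*Alice's coding.* Choose dimensions with $2^{nR_1-1}\le|T_A|/|A_1|\le2^{nR_1}$. For an array $\epsilon$ of independent uniform signs, put

$$\mathsf A_\epsilon=|A_1|^{-1/2}\sum_{m,i,j}\epsilon_{mij}\,|j\rangle_{A_1}\langle m|_{A^n}\langle i|_{T_A},$$

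$$\mathsf D_\epsilon=|T_A|^{-1/2}\sum_{m,i,j}\epsilon_{mij}\,|j\rangle_{C_1}\langle i|_{T_A'}\otimes N_0|m\rangle_{A^n}.$$

Direct calculation gives

$$\mathbb E\,\mathsf A_\epsilon^\dagger\mathsf A_\epsilon=I,\qquad\mathbb E\,\langle\Phi_{A_1C_1}|\mathsf D_\epsilon\mathsf A_\epsilon|\Phi_{T_AT_A'}\rangle=N_0 .$$

The variances of $\mathsf D_\epsilon$ have norms at most $k|A_1|/|T_A|\le2$ and $\|N_0\|^2\le1$. So $\|\mathsf D_\epsilon\|^2\le\ell$, except with probability $2^{-\Omega(n^2)}$.

Alice applies the instrument with Kraus operators $\sqrt{\Pr(\epsilon)}\,\mathsf A_\epsilon$ and sends $\epsilon$. If $\|\mathsf D_\epsilon\|^2\le\ell$, Charlie applies a channel that has $\mathsf D_\epsilon/\sqrt\ell$ as a Kraus operator. Jensen's inequality gives

$$\mathsf F\ge\ell^{-1}\Big(|\langle\theta|N_0|\theta\rangle|-2^{-\Omega(n^2)}\Big)^2\gtrsim f^2 .$$

This proves (9).

*Construction of schemes.* Let $\alpha(Z)=\beta(Y)=1$ and $p=|\operatorname{Tr}Y^\dagger\mathcal N(Z)|>0$. Apply Lemma 2 to $Z$ and to $Y$. There is a term $zU$ of $Z^{\otimes n}$, with parameters $r,h,h'$, and a term $yV$ of $Y^{\otimes n}$, with parameters $q,j,j'$, such that

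$$zy\,|\operatorname{Tr}V^\dagger\mathcal N^{\otimes n}(U)|\gtrsim p^n .$$

These terms satisfy

$$z\,r^ah^{-(1-s)/2}h'^{-(1-t)/2}\le1,\qquad y\,q^bj^{-|u-s|/2}j'^{-t/2}\le1. \tag{12}$$

Write $U=\sum_{i=1}^r|\xi_i\rangle\langle\xi_i'|$ with orthonormal families, and set

$$v=\sqrt{\frac h{\kappa r}}\sum_i\xi_i\otimes|i\rangle_E,\qquad v'=\sqrt{\frac{h'}{\kappa r}}\sum_i\xi'_i\otimes|i\rangle_E,\qquad N=V^\dagger,\qquad N'=V^\dagger V.$$

Take $x'=\kappa q/j'$. Take $(x,k)=(j,\kappa q/j)$ if $u>s$, and $(x,k)=(\kappa q/j,j)$ if $u\le s$. If one marginal of a projector has rank at most $j$, then the other has norm at most $j$. Together with Lemma 2, this verifies (8).

In both cases, (12) gives

$$k^{u/2}x^{s/2}x'^{\,t/2}\lesssim q^bj^{-|u-s|/2}j'^{-t/2}\le1/y.$$

Moreover $K\le xh/r$, $K'\le x'h'/r$ and $f\gtrsim p^n\sqrt{hh'}/(rzy)$. Therefore

$$\frac f{k^{u/2}K^{s/2}K'^{\,t/2}}\gtrsim p^n\,\frac{h^{(1-s)/2}h'^{(1-t)/2}}{z\,r^a}\ge p^n .$$

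Letting $n\to\infty$ and then $p\to P$ proves (10).

#### 2) Converse part

We first show that $P$ controls every block length. Below, $\alpha$ and $\beta$ are also used on $n$ copies, with $S^n$ and $A^n$ in place of $S$ and $A$.

**Lemma 5.** For all $n$, all $C$, and all operators $Z$ on $S^nC$ and $Y$ on $A^nC$,

$$|\operatorname{Tr}Y^\dagger\mathcal N^{\otimes n}(Z)|\le P^n\alpha(Z)\beta(Y).$$

**Proof.** *Step 1: fixing the weights.* This is the argument of Pietsch's factorization theorem [24]. Let $\mathbf w$ collect the states $\omega,\omega',\nu$, and also $\mu$ when $u\le s$. Let $\alpha_{\mathbf w}$ and $\beta_{\mathbf w}$ be the expressions defining $\alpha$ and $\beta$ with $\mathbf w$ held fixed. When $u>s$, $\beta_{\mathbf w}$ still includes the maximum over $\mu\in\mathcal D(C)$.

The functions $\alpha_{\mathbf w}(Z)^{1/a}$ and $\beta_{\mathbf w}(Y)^{1/(1-a)}$ are concave in $\mathbf w$ and additive under direct sums in $C$. For $\alpha$, and for $\beta$ when $u\le s$, this follows directly from the concavity theorem. When $u>s$, we have $1-a=b-\gamma$. Scaling $\mu$ then shows that $\beta_{\mathbf w}(Y)^{1/(1-a)}$ is a constant multiple of

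$$\max_{\mu_C\ge0}\big\{\|\mu^\gamma Y\nu^{t/2}\|_{[b]}^{1/b}-\operatorname{Tr}\mu\big\}.$$

This is a partial maximum of a jointly concave function, so it is concave. It is additive because, by concavity, $\mu$ may be pinched along a direct sum.

It follows that the functions

$$\mathbf w\mapsto P\big[a\,\alpha_{\mathbf w}(Z)^{1/a}+(1-a)\beta_{\mathbf w}(Y)^{1/(1-a)}\big]-\operatorname{Re}\operatorname{Tr}Y^\dagger\mathcal N(Z)$$

form a convex cone of concave functions. Each has a nonnegative maximum, by the definition of $P$. Ky Fan's lemma gives a common point $\mathbf w$. Rescaling $Y$ and $Z$ then yields

$$|\operatorname{Tr}Y^\dagger\mathcal N(Z)|\le P\,\alpha_{\mathbf w}(Z)\beta_{\mathbf w}(Y)\quad\text{for all }C,Y,Z.$$

Mixing each weight with $\varepsilon\tau$ makes it invertible. By concavity, this replaces $P$ by at most $m=P/(1-\varepsilon)$. Define

$$\mathcal M(Z)=\mu_A^{-(s-u)^+/2}\,\mathcal N\big(\omega^{-(1-s)/2}Z\,\omega'^{-(1-t)/2}\big)\,\nu^{-t/2},$$

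where the first factor is absent if $u>s$. The inequality becomes

$$|\operatorname{Tr}Y^\dagger\mathcal M(Z)|\le m\,\|Z\|_{[a]}\max_{\mu\in\mathcal D(C)}\|\mu^\gamma Y\|_{[b]}\quad\text{for all }C,Y,Z. \tag{13}$$

*Step 2: tensorization.* Write $Y=\sigma^\gamma Y'$ by Lemma 1(b), and move $\sigma^\gamma$ onto $Z$ before applying (13). By duality,

$$\|\mathcal M(Z)\|_{[1-b]}\le m\max_{\mu\in\mathcal D(C)}\|\mu^\gamma Z\|_{[a]}. \tag{14}$$

Next factor $Z$ by Lemma 1(b) and apply (14). We find that every $Z$ admits a factorization

$$\mathcal M(Z)=\sigma^\gamma W,\qquad\sigma\in\mathcal D(C),\qquad\|W\|_{[1-b]}\le m\|Z\|_{[a]}. \tag{15}$$

Conversely, (15) implies (13) by Hölder's inequality. So (13), (14) and (15) are equivalent for any linear map.

Let $\mathcal M_1,\mathcal M_2$ satisfy them with constants $m_1,m_2$, and let $Z$ act on $S_1S_2C$. Apply (15) to $\mathcal M_1$ with auxiliary system $S_2C$. This gives $\mathcal M_1(Z)=\sigma^\gamma W$ with $\sigma\in\mathcal D(S_2C)$. Put $X=\sigma_C^{-\gamma}\sigma^\gamma$, so that

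$$(\mathcal M_1\otimes\mathcal M_2)(Z)=\sigma_C^\gamma\,\mathcal M_2(XW).$$

Now apply (14) to $\mathcal M_2$ with auxiliary system $A_1C$. Since $a=\gamma+(1-b)$, Hölder's inequality and Lemma 1(a) give

$$\|\mathcal M_2(XW)\|_{[1-b]}\le m_2\max_{\mu\in\mathcal D(A_1C)}\|\mu^\gamma X\|_{[\gamma]}\,\|W\|_{[1-b]}\le m_1m_2\|Z\|_{[a]} .$$

Thus $\mathcal M_1\otimes\mathcal M_2$ satisfies (15) with constant $m_1m_2$. By induction, $\mathcal M^{\otimes n}$ satisfies (13) with constant $m^n$. Restore the product weights and let $\varepsilon\to0$. ∎

*Reducing the code to one operator.* We may assume that Alice's instrument has one Kraus operator $\mathsf A_m$ per message, since Charlie can ignore any extra information. Let $\mathsf D_{mj}$ be Charlie's Kraus operators, and put

$$N_{mj}=\langle\Phi_{A_1C_1}|\mathsf D_{mj}\mathsf A_m|\Phi_{T_AT_A'}\rangle.$$

Then $\mathsf F=\sum_{m,j}|\langle\theta|N_{mj}|\theta\rangle|^2$. Hence $\sqrt{\mathsf F}=\langle\theta|N|\theta\rangle$ for some $N=\sum c_{mj}N_{mj}$ with $\sum|c_{mj}|^2=1$. We claim that, for $k=|T_A|/|A_1|$,

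$$\|N\|\le1,\qquad\operatorname{Tr}_{A^n}N^\dagger N\le k. \tag{16}$$

The first bound follows from $\sum N_{mj}^\dagger N_{mj}\le1$.

For the second, take a unit vector $\xi\in C$ and put $\chi=|I\rangle_{A^n\bar A}\otimes\xi$. Let $\zeta_m$ be the $\bar AA_1$ marginal of $\mathsf A_m|I\rangle|\Phi_{T_AT_A'}\rangle$. It has rank at most $|T_A|$, and $\sum_m\operatorname{Tr}_{A_1}\zeta_m=I$. For any unit vector $w$, Cauchy–Schwarz and monotonicity of the fidelity give

$$|\langle w|N|\chi\rangle|^2\le\sum_m\big\|\zeta_m^{1/2}(w_{\bar A}\otimes\tau_{A_1})^{1/2}\big\|_{[1]}^2\le|T_A|\sum_m\operatorname{Tr}\zeta_m(w_{\bar A}\otimes\tau_{A_1})=k .$$

Since $\|N\chi\|^2=\langle\xi|\operatorname{Tr}_{A^n}N^\dagger N|\xi\rangle$, this proves (16).

*The exponential bound.* Let $N$ be any operator satisfying (16), and let $\Omega=\vartheta_{S^nC}$. Bob's isometry does not act on $S^nT_B'$, so $\Omega_{S^nT_B'}=I\otimes\phi_{T_B'}$. The inequality $X_{LD}\le|L|\,I_L\otimes X_D$ for positive $X$ gives

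$$\Omega\le|L|^2\,I\otimes\sigma,\qquad\sigma=\tau_L\otimes\phi_{T_B'}.$$

Set $Z=\sigma^{-s/2}\Omega\,\sigma^{-t/2}$ and $Y=\sigma^{s/2}N^\dagger\sigma^{t/2}$. Then $\langle\theta|N|\theta\rangle=\operatorname{Tr}Y^\dagger\mathcal N^{\otimes n}(Z)$.

For $\omega\in\mathcal D(S^n)$, consider $\omega^{(1-z)/2}\sigma^{-z/2}\Omega^{1/2}$. Its Hilbert–Schmidt norm is $1$ when $\operatorname{Re}z=0$, and its operator norm is at most $|L|$ when $\operatorname{Re}z=1$. Interpolation at $z=s$ and at $z=t$, followed by Hölder's inequality, gives $\alpha(Z)\le|L|^{s+t}$.

To bound $\beta(Y)$, first note that the right factor satisfies $\|(\nu\otimes\sigma)^{t/2}\|_{[t/2]}=1$. If $u>s$, Lemma 1(c) gives

$$\|\mu^{(u-s)/2}\sigma^{s/2}N^\dagger\|_{[u/2]}\le k^{u/2}.$$

If $u\le s$, the same lemma and Hölder's inequality give

$$\|(\mu\otimes\sigma)^{(s-u)/2}\sigma^{u/2}N^\dagger\|_{[s/2]}\le k^{u/2}.$$

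So $\beta(Y)\le k^{u/2}$ in both cases, and Lemma 5 yields

$$|\langle\theta|N|\theta\rangle|^2\le k^u\,|L|^{2(s+t)}\,P(u,s,t)^{2n}. \tag{17}$$

This proves $\mathsf F_n\le2^{-nE_{\rm I}}$. Together with the direct part, it proves the limit in Theorem 2.

*Positivity.* Write $\Gamma=V\varrho^{1/2}$, with $V$ an isometry and $\varrho\in\mathcal D(S)$, and put $\mathcal T=\operatorname{Tr}_RV(\cdot)V^\dagger$. The extensions of $\varrho$ are exactly the states obtained by applying channels to the purifying system $B$. Hence Lemma 4, with quantum $C$, describes $\mathcal R_{\rm I}$ in the coordinates $(R_1,2R_2)$.

Take $s=\lambda u$ and $t=0$, and let $\alpha(Z)=\beta(Y)=1$. Put $W=\pi^{-s/2}\varrho^{1/2}Z\varrho^{1/2}$. The weights $\omega^{1-s}=\varrho^{1/2}\pi^{-s}\varrho^{1/2}/\delta$ and $\omega'=\varrho$ show that $\|W\|_{[a]}\le\sqrt\delta$.

By Lemma 1(b), write $W=\eta^\gamma W'$ and then $\eta^\gamma Y=\sigma^{u/2}X$, with $\eta,\sigma\in\mathcal D(C)$. These factors satisfy $\|\sigma^\gamma W'\|_{[a]}\le\sqrt\delta$ and $\max_\mu\|\mu^{u/2}X\|_{[u/2]}\le1$. Since $u/2=s/2+\gamma$,

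$$\operatorname{Tr}Y^\dagger\mathcal N(Z)=\operatorname{Tr}X^\dagger V(\pi\otimes\sigma)^{s/2}\sigma^\gamma W'V^\dagger .$$

Write $\sigma^\gamma W'=c\,w^{(1-s)/2}w^{1/2}U$, with $c\le\sqrt\delta$, $w$ a state and $U$ unitary. Let $\xi=(\pi\otimes\sigma)^{s/2}w^{1-s}(\pi\otimes\sigma)^{s/2}$. Cauchy–Schwarz, Hölder's inequality and (6) give

$$|\operatorname{Tr}Y^\dagger\mathcal N(Z)|^2\le\delta\operatorname{Tr}XX^\dagger\mathcal T(\xi)\le\delta\,2^{c_\lambda u^2}\|w^{1-s}\|_{[1-s]}=\delta\,2^{c_\lambda u^2}.$$

With (5), we obtain

$$-2\log P(u,\lambda u,0)\ge u\Theta(\lambda)-2c_\lambda u^2. \tag{18}$$

Lemma 4(a) now shows that $E_{\rm I}>0$ outside $\mathcal R_{\rm I}$. On $\mathcal R_{\rm I}$ the exponent vanishes, by the direct part of [7] and continuity in the rates. ∎

Taking $u=n^{-1/2}$ in (17) and (18) gives a finite-length consequence. For each $\lambda\in(0,1)$, codes whose fidelity is bounded away from zero satisfy

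$$R_1+2\lambda R_2\ge\Theta(\lambda)-O(n^{-1/2}).$$

### B. Scenario II: Quantum Channel from the Source to the Receiver

An $(n,R_1,R_2)$ code now consists of Bob's encoding together with:

- an arbitrary pure state $\phi'_{T_AT_A'}$ shared by Alice and Charlie;
- Alice's isometry $U_A:A^nT_A\to A_1M$, where $M$ is quantum and $|M|\le2^{nR_1}$;
- Charlie's isometry $U_D:MT_A'C\to C_1\widehat A^n\widehat C$.

Let $\mathsf F_n^{\rm II}(R_1,R_2)$ be the supremum of the fidelity with $\theta$ after $A_1C_1$ is discarded. This class contains the codes of [7], which use no entanglement between Alice and Charlie and also constrain $A_1C_1$. Put

$$E_A(r)=\sup_{0<u<1}\{-\log\|\rho_A\|_{[1-u]}-ur\}.$$

This function is positive for $r<H(A)$.

**Theorem 3.** For all $n$, all $R_1,R_2\ge0$ and all real $r$,

$$\sqrt{\mathsf F_n^{\rm II}(R_1,R_2)}\le2^{-nE_{\rm I}(2R_1-r,\,R_2)/2}+2^{-nE_A(r)/2}.$$

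In particular, the fidelity vanishes exponentially whenever $(R_1,R_2)\notin\mathcal R_{\rm II}$.

**Proof.** For some unit vector $\chi_{A_1C_1}$, the square root of the fidelity is $\langle\theta|N|\theta\rangle$, where $N=\langle\chi|U_DU_A|\phi'\rangle$ is a contraction.

Let $|I\rangle$ join $\widehat A^n\widehat C$ to a copy $D$, and put $\zeta=U_D^\dagger|I\rangle|\chi\rangle$. Then $\zeta_{A_1D}\le\chi_{A_1}\otimes I_D$, and hence $\zeta_{A_1MD}\le|M|\,\chi_{A_1}\otimes I_{MD}$. The vector $\eta=N^\dagger|I\rangle=\langle\phi'|U_A^\dagger\zeta$ therefore satisfies

$$\eta_{A^nD}\le\nu\otimes I_D,\qquad\nu=|M|\operatorname{Tr}_{T_A}U_A^\dagger(\chi_{A_1}\otimes I_M)U_A,\qquad\operatorname{Tr}\nu\le|M|^2 .$$

Let $\Pi$ project onto the eigenvalues of $\nu$ that are at most $k=2^{n(2R_1-r)}$. The marginals of $\Pi\eta$ on $A^nD$ and on $C$ have the same norm. It follows that $\operatorname{Tr}_{A^n}\Pi N^\dagger N\Pi\le k$, so (17) applies to $N\Pi$.

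The projector $I-\Pi$ has rank at most $2^{nr}$. Hölder's inequality therefore gives $\|(I-\Pi)\theta\|^2\le2^{-nE_A(r)}$. The triangle inequality proves the stated bound.

Finally, $I(A;ER)_\phi=H(A)+H(A|C)_\phi$. Thus $(R_1,R_2)\notin\mathcal R_{\rm II}$ means that $(2R_1-H(A),R_2)\notin\mathcal R_{\rm I}$. Since $\mathcal R_{\rm I}$ is closed, both exponents are positive when $r$ is slightly below $H(A)$. ∎

## V. Conclusion and Discussion

All three rate regions of [7] are sharp thresholds. Allowing any fixed error below one does not enlarge them, and outside them the performance decays exponentially. For classical sources and for Scenario I, we have determined the decay rate exactly.

We have not determined the exact exponent in Scenario II. The operator $\nu$ in the proof of Theorem 3 is chosen by the code and need not be a tensor power. Lemma 5 does not single-letterize the optimization over $\nu$.

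The codes that attain $E_{\rm I}$ give the helper a superposition of two maximally entangled states of different ranks. This is an instance of the entanglement spread that appears in channel simulation [21]. The converse covers maximally entangled assistance as well, but we do not know whether such assistance attains the same exponent.

Finally, $E_{\rm cq}$ is a finite-dimensional optimization. The exponent $E_{\rm I}$, like the region (2) itself, involves an auxiliary system of unbounded dimension. We do not know whether it can be approximated by an algorithm.
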